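\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal C}\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}\newcommand{\cL}{\mathcal L}
\newcommand{\bR}{\mathbb R}\newcommand{\bE}{\mathbb E}
\newcommand{\vx}{\underline x}\newcommand{\vy}{\underline y}
\newcommand{\vu}{\underline u}
\newcommand{\rad}{\mathrm{rad}}\newcommand{\arad}{\overline{\mathrm{rad}}}
\newcommand{\oC}{\overline C}\newcommand{\eps}{\varepsilon}

\title{Multiple Packing:\\The Gap to Capacity via Nested Caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
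An $(L-1)$-fold multiple packing is a set of points in $\bR^n$, of norm at most $\sqrt{nP}$, with no $L$ points in a ball of radius $\sqrt{nN}$. The best known lower bound on its rate, proved by Zhang and Vatedka, lies below the Elias--Bassalygo upper bound by $\frac{\ln t}{2(L-1)}$, where $t=L(1-N/P)$. The same lower bound holds for average-radius packings. We show that for these packings the deficit is real: the optimal rate lies below the Elias--Bassalygo bound by at least $\frac{\ln t-O(1)}{4L}$, uniformly in $P,N,L$. Hence the optimal average-radius list size at distance $\eps$ from capacity is $\Theta(\frac1\eps\ln\frac1\eps)$, and we determine it within a factor $2+o(1)$. For ordinary packings we raise the known lower bound on the gap to capacity from $\frac1{2L}$ to $\frac{\pi^2}{8L}$, asymptotically in $L$. We also construct packings larger than those given by expurgation by a factor of order $n^{1/(L-1)}$. This last gain does not change the exponent of the lower bound.
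\end{abstract}

\section{Introduction}
Fix $P,N>0$ and an integer $L\ge2$. A set $\cC\subset\cB^n(\sqrt{nP})$ is a \emph{$(P,N,L-1)$-multiple packing} if no closed ball of radius $\sqrt{nN}$ contains $L$ of its points. Such sets are the list-decodable codes of Euclidean space. We call $\cC$ an \emph{average-radius} multiple packing if any $L$ of its points have mean squared distance greater than $nN$ from their centroid. This is a stronger requirement. The rate of $\cC$ is $\frac1n\ln|\cC|$. The largest asymptotic rates under the two notions are written $C_{L-1}(P,N)$ and $\oC_{L-1}(P,N)$, so $\oC_{L-1}\le C_{L-1}$. Both vanish from the Plotkin point $N=\frac{L-1}LP$ onwards. Below that point, put
\begin{equation}\label{eq:def}
t=\frac{L(P-N)}P\in(1,L),\qquad
U_L=\frac12\ln\frac{(L-1)P}{LN},\qquad
R_L=U_L-\frac{\ln t}{2(L-1)} .
\end{equation}

\subsection{Bounded packings}
The main theorem of Zhang and Vatedka \cite{ZVee} states that $C_{L-1}(P,N)\ge R_L$. This had been claimed earlier by Blinovsky \cite{Bli99}. In \cite{ZVmisc} it is proved for $\oC_{L-1}$ as well, by expurgating a random spherical code. The Elias--Bassalygo-type upper bound $U_L$ goes back to Blachman and Few \cite{BF63}; see also \cite{Bli99,ZVmisc}. Thus
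\begin{equation}\label{eq:known}
R_L\le\oC_{L-1}(P,N)\le C_{L-1}(P,N)\le U_L .
\end{equation}
Blinovsky and Litsyn \cite{BL11} improved the upper bound at low rates, in a form that was evaluated numerically. To our knowledge, \eqref{eq:known} was the best available estimate for fixed $N/P$ and large $L$. In that regime both sides tend to $\frac12\ln\frac PN$. The lower bound does so at speed $\frac{\ln L}{2L}$ and the upper bound at speed $\frac1{2L}$. Whether the logarithm is necessary is asked in \cite{ZVee}.

For $L=2$ more is known. The Kabatiansky--Levenshtein bound \cite{KL78} was improved in 2026 \cite{OAI26,Sal26}, whereas the lower bound has gained only polynomial factors \cite{JJP18,CJMS23}.

\subsection{Unbounded packings}
One may also drop the norm constraint and measure the number of points per unit volume. The resulting capacities satisfy \cite{ZVee,ZVmisc,ZVppp}
\begin{equation}\label{eq:known-unbdd}
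\frac12\ln\frac{L-1}{2\pi eNL}-\frac{\ln L}{2(L-1)}\le\oC_{L-1}(N)\le C_{L-1}(N)\le\frac12\ln\frac{L-1}{2\pi eNL}.
\end{equation}
For $L=2$ this is the sphere packing problem, where the recent gains in the lower bound are again polynomial \cite{Kla25,GGS26}.

\subsection{List-decoding}
Over a fixed finite alphabet, random codes at distance $\eps$ from capacity have list size $O(1/\eps)$, even for the average radius. Guruswami and Narayanan \cite{GN14} proved that binary average-radius codes need list size $\Omega(1/\sqrt\eps)$. Bounds on the distance distribution were used to sharpen converses for binary list-decoding in \cite{ABL00,Pol16}.

\section{Our results}
\subsection{Bounded packings}
Our main result is a converse of the same shape as the lower bound $R_L$. By Theorem~\ref{thm:avg}, there is an absolute constant $K$ such that
\begin{equation}\label{eq:main}
U_L-\frac{\ln t}{2(L-1)}\;\le\;\oC_{L-1}(P,N)\;\le\;U_L-\frac{\ln t-K}{4L}
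\end{equation}
for all $L\ge2$ and $0<N<\frac{L-1}LP$. The left inequality is the known one. So for average-radius packings and large $t$, the term subtracted from $U_L$ in the Zhang--Vatedka bound is optimal up to a factor $2+o(1)$.

For ordinary packings, Theorem~\ref{thm:cheb} gives, for fixed $N<P$ and $L\to\infty$,
\begin{equation}\label{eq:main-cheb}
C_{L-1}(P,N)\le\frac12\ln\frac PN-\frac{\pi^2/8-o(1)}L .
\end{equation}
The bound $U_L$ has $1/2$ in place of $\pi^2/8=1.233\ldots$. The same theorem treats the scaling $N/P=1-t/L$. When $L\to\infty$ and then $t\downarrow1$, it shows that $C_{L-1}(P,N)\le(\frac32+o(1))R_L$, whereas $U_L/R_L$ is unbounded.

On the achievability side, \cite{ZVee} provides packings of size $e^{nR_L-o(n)}$. For every $L\ge3$, Theorem~\ref{thm:lb} provides average-radius packings of size
\begin{equation}\label{eq:main-lb}
\Omega\big(n^{\frac3{2(L-1)}}e^{nR_L}\big).
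\end{equation}

Three things are not proved here. We do not raise the exponent $R_L$. We do not remove the factor $2$ in \eqref{eq:main}. We do not show that the logarithm is necessary for ordinary packings.

\subsection{Unbounded packings}
Theorem~\ref{thm:unbdd} carries both converses over:
\begin{equation}\label{eq:main-unbdd}
\oC_{L-1}(N)\le\frac12\ln\frac{L-1}{2\pi eNL}-\frac{\ln L-K}{4L},\qquad
C_{L-1}(N)\le\frac12\ln\frac1{2\pi eN}-\frac{\pi^2/8-o(1)}L .
\end{equation}

\section{List-decoding capacity for large $L$}
Let $C_{\rm LD}$ be $\frac12\ln\frac PN$ in the bounded case, with $N<P$ fixed, and $\frac12\ln\frac1{2\pi eN}$ in the unbounded case. Let $L(\eps)$ and $\overline L(\eps)$ be the least $L$ with $C_{L-1}\ge C_{\rm LD}-\eps$ and $\oC_{L-1}\ge C_{\rm LD}-\eps$, respectively.

\begin{corollary}
In both cases, as $\eps\to0$,
\[
\Big(\frac14-o(1)\Big)\frac1\eps\ln\frac1\eps\le\overline L(\eps)\le\Big(\frac12+o(1)\Big)\frac1\eps\ln\frac1\eps,
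\qquad L(\eps)\ge\frac{\pi^2/8-o(1)}\eps .
\]
\end{corollary}
\begin{proof}
The upper bounds in \eqref{eq:known} and \eqref{eq:known-unbdd} force both list sizes to tend to infinity. By \eqref{eq:known-unbdd}, \eqref{eq:main} and \eqref{eq:main-unbdd}, the gap $C_{\rm LD}-\oC_{L-1}$ lies between $(\frac14-o(1))\frac{\ln L}L$ and $(\frac12+o(1))\frac{\ln L}L$. By \eqref{eq:main-cheb} and \eqref{eq:main-unbdd}, $C_{\rm LD}-C_{L-1}\ge(\frac{\pi^2}8-o(1))/L$. Now solve for $L$.
\end{proof}

This answers the scaling question of \cite{ZVee} for the average radius. It also shows that Euclidean space needs a logarithmic factor that finite alphabets do not.

\section{Our techniques}
The Elias--Bassalygo argument passes to one spherical cap and takes all $L$ points from it. We choose the points one at a time. After choosing a point, we keep only the codewords in a cap around it and continue inside that cap. The scheme resembles the Erd\H os--Szekeres proof of Ramsey's theorem. Its use for multiple packings is due to Blinovsky and Litsyn \cite{BL11}.

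Each step needs a cap, centred at a codeword, that holds at least its fair share of the code. We obtain one from the moment inequality of Welch \cite{Wel74} and Sidelnikov \cite{Sid74}. We cannot prescribe the size of this cap. However, any departure from the intended size makes the cap denser than its fair share, and this extra density pays for the departure. Moments of inner products are combined with density increments in a similar spirit in \cite{BBC24}. In the average-radius proof, the $j$-th point lowers the sum of squared distances by about $nN/(2j)$. The logarithm is the resulting harmonic sum.

For \eqref{eq:main-lb} we replace expurgation by a theorem on independent sets in linear hypergraphs. This extends to lists the graph-theoretic method of Jiang and Vardy \cite{JV04}.

\section{Organization of the paper}
Sections~\ref{sec:not} and~\ref{sec:def} fix notation and definitions. The upper bounds are proved in Section~\ref{sec:ub} and the lower bound in Section~\ref{sec:lb}. Section~\ref{sec:open} lists open questions. The Appendix states the external results that the proofs use.

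\section{Notation}\label{sec:not}
Vectors are underlined and $\|\cdot\|$ is the Euclidean norm. The closed ball of radius $r$ about $\vy\in\bR^n$ is $\cB^n(\vy,r)$, or $\cB^n(r)$ if $\vy=\underline0$. The unit ball and unit sphere are $\cB^n$ and $\cS^{n-1}$. We write $z_+=\max\{z,0\}$, and $\|\cdot\|_F$ for the Frobenius norm. The dimension $n$ always tends to infinity before any other limit is taken.

\section{Basic definitions and facts}\label{sec:def}
For a list $\cL=\{\vx_1,\dots,\vx_m\}$ and a probability vector $\lambda$, let
\begin{equation}\label{eq:V}
V_\lambda(\cL)=\min_{\vy}\sum_i\lambda_i\|\vx_i-\vy\|^2=\sum_{i<j}\lambda_i\lambda_j\|\vx_i-\vx_j\|^2 .
\end{equation}

\begin{definition}[Radii]
The squared Chebyshev radius of $\cL$ is $\rad^2(\cL)=\min_{\vy}\max_i\|\vx_i-\vy\|^2$. Its squared average radius $\arad^2(\cL)$ is $V_\lambda(\cL)$ for uniform $\lambda$. For a code $\cC$, let $\rad_m^2(\cC)$ and $\arad_m^2(\cC)$ be the infima of these quantities over the $m$-subsets of $\cC$.
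\end{definition}
The minimax theorem gives $\rad^2(\cL)=\max_\lambda V_\lambda(\cL)$.

\begin{definition}[Capacities]
$C_{L-1}(P,N)$ is the $\limsup$, as $n\to\infty$, of the supremum of $\frac1n\ln|\cC|$ over all $(P,N,L-1)$-multiple packings $\cC\subset\bR^n$. The capacity $C_{L-1}(N)$ is defined in the same way without the norm constraint, with rate $\limsup_{r\to\infty}\frac1n\ln\frac{|\cC\cap\cB^n(r)|}{\mathrm{vol}\,\cB^n(r)}$. Overlines denote the average-radius versions.
\end{definition}

We use two geometric facts repeatedly.

\emph{Lifting.} The map $\vx\mapsto(\vx,\sqrt{1-\|\vx\|^2})$ from $\cB^n$ to $\cS^n$ does not decrease distances. By \eqref{eq:V} it decreases neither radius. So a list of small radius in the lifted code gives one in the original code.

\emph{Caps.} For $\vu\in\cS^{n-1}$ and $0\le a\le1$, expanding $\|\vx-a\vu\|^2$ shows that
\begin{equation}\label{eq:cap}
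\{\vx\in\cS^{n-1}:\langle\vx,\vu\rangle\ge a\}\subset\cB^n\big(a\vu,\sqrt{1-a^2}\big).
\end{equation}

\section{Upper bounds on list-decoding capacity via nested caps}\label{sec:ub}
This section proves the two converses. Recall the notation \eqref{eq:def}.

\begin{theorem}\label{thm:avg}
There is an absolute constant $K$ such that, for all $L\ge2$ and $0<N<\frac{L-1}LP$,
\[
\oC_{L-1}(P,N)\le U_L-\frac{\ln t-K}{4L}.
\]
\end{theorem}

\begin{theorem}\label{thm:cheb}
(i) For fixed $0<N<P$,
\[
\liminf_{L\to\infty}L\Big(\frac12\ln\frac PN-C_{L-1}(P,N)\Big)\ge\frac{\pi^2}8 .
\]
(ii) Fix $t>1$, and let $\phi\in(0,\frac\pi2)$ solve $2\phi/\sin2\phi=t$. Then
\[
\limsup_{L\to\infty}2L\,C_{L-1}\big(P,(1-t/L)P\big)\le\phi\tan\phi-\phi^2 .
\]
\end{theorem}

In the scaling of (ii), $2LR_L\to t-1-\ln t$ and $2LU_L\to t-1$. As $t\downarrow1$, we have $t-1-\ln t\sim\frac12(t-1)^2$ and $\phi\tan\phi-\phi^2\sim\frac34(t-1)^2$. This is the factor $\frac32$ mentioned earlier.

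\subsection{Normalized radii}
Let $\eta>0$. An \emph{$\eta$-family} is a sequence of finite sets $\cC_n\subset\cB^n$, indexed by infinitely many dimensions $n$, with $\liminf\frac1n\ln|\cC_n|\ge\eta/2$. For $m\ge1$ define
\[
\Psi_m(\eta)=e^\eta\sup_{\eta\text{-families}}\ \limsup_n\ \rad_m^2(\cC_n),
\]
and define $\overline\Psi_m(\eta)$ in the same way from $\arad_m^2$. Note that $\Psi_1=\overline\Psi_1=0$. Rescaling packings by $1/\sqrt{nP}$ shows that
\begin{equation}\label{eq:tocap}
0<\eta<2C_{L-1}(P,N)\quad\Longrightarrow\quad\eta\le\ln\frac PN+\ln\Psi_L(\eta),
\end{equation}
and likewise with overlines. In this language the Elias--Bassalygo bound reads as follows. We include the standard proof; compare \cite{ZVmisc}.

\begin{lemma}\label{lem:eb}
The functions $\Psi_m$ and $\overline\Psi_m$ are nonincreasing and at most $1-1/m$.
\end{lemma}
\begin{proof}
Let $0<\eta'<\eta$, and lift an $\eta$-family to the sphere. Choose $a\in(0,1)$ with $1-a^2=e^{\eta'-\eta}$. By Fact~\ref{fact:cap} and averaging over $\vu$, some cap \eqref{eq:cap} contains at least $e^{n\eta'/2-o(n)}$ of the points. Translating and dilating the ball in \eqref{eq:cap} to the unit ball gives an $\eta'$-family. Hence $\Psi_m(\eta)\le\Psi_m(\eta')$, and the same holds for $\overline\Psi_m$.

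Fix $\xi>0$. If $k$ vectors in $\cB^n$ have all pairwise inner products below $-\xi$, then expanding the squared norm of their sum gives $k\le1+1/\xi$. By Ramsey's theorem, every large enough subset of $\cB^n$ therefore contains $m$ points with all pairwise inner products at least $-\xi$. For these points,
\[
V_\lambda\le(1+\xi)\Big(1-\sum_i\lambda_i^2\Big)\le(1+\xi)(1-1/m)
\]
for every $\lambda$. Letting $\xi\to0$ gives $\overline\Psi_m(\eta')\le\Psi_m(\eta')\le e^{\eta'}(1-1/m)$. Now let $\eta'\to0$ and use monotonicity.
\end{proof}

\subsection{A dense cap around a codeword}
Fix $b\in(0,\frac12]$, the cap parameter that we aim for. Put $\theta=b^2/(1-b^2)$. For $a\in(0,1]$ let
\[
\Delta=\Delta_b(a)=-\ln(1-b^2)+2\theta\ln\frac ab,\qquad
\delta=\delta_b(a)=-\ln(1-a^2)-\Delta ,
\]
with $\delta_b(1)=\infty$. Call $a$ \emph{admissible} if $\Delta_b(a)\ge0$. Below, $\Delta$ is the amount by which $\eta$ drops on passing to the cap with parameter $a$, and $\delta$ measures the extra density of that cap.

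\begin{lemma}\label{lem:calc}
For admissible $a$, with an absolute implied constant,
\begin{equation}\label{eq:calc}
\delta\ge(a-b)^2,\qquad \Delta\le2ab-b^2+b^2\Delta,\qquad 0\le\Delta\le\Delta_b(1)=O\big(b^2\ln\tfrac1b\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $F(z)=-\ln(1-z^2)$. Then $F'(b)=2\theta/b$ and $F''\ge2$. Since $\ln\frac ab\le\frac{a-b}b$,
\[
\Delta\le F(b)+F'(b)(a-b)\le F(a)-(a-b)^2 .
\]
This is the first claim. Since $F(b)\le\theta$, the middle expression is at most $(2ab-b^2)/(1-b^2)$, which gives the second. The third is immediate.
\end{proof}

\begin{lemma}\label{lem:corr}
Let $\cC_n\subset\cS^{n-1}$ be nonempty finite sets, for infinitely many $n$. Along a subsequence there are points $\vx_n\in\cC_n$ and numbers $a_n\in(0,1]$, converging to an admissible $a$, such that
\[
|\{\vx\in\cC_n:\langle\vx,\vx_n\rangle\ge a_n\}|\ge|\cC_n|\,e^{-n\Delta_b(a)/2-o(n)} .
\]
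\end{lemma}
\begin{proof}
Let $X,X'$ be independent and uniform on $\cC_n$, and let $T=\langle X,X'\rangle$. Let $Z$ be uniform on $\cS^{n-1}$, with first coordinate $Z_1$. For every unit vector $\vx$ we have $\bE\langle\vx,Z\rangle^k=\bE Z_1^k$. Therefore, for every integer $k\ge1$,
\[
\bE T^k-\bE Z_1^k=\big\|\bE X^{\otimes k}-\bE Z^{\otimes k}\big\|^2\ge0 .
\]
This is the Welch--Sidelnikov inequality. Take an even integer $q=\theta n+O(1)$. On $[-1,1]$ we have $T^{q+1}(1+T)\le2T_+^{q+1}$. Also $\bE Z_1^{q+1}=0$. So Fact~\ref{fact:cap} gives
\[
2\,\bE T_+^{q+1}\ge\bE Z_1^{q+2}\ge b^{q+2}\Pr[Z_1\ge b]=b^{\theta n}(1-b^2)^{n/2}e^{-o(n)} .
\]
On the other hand, $\bE T_+^{q+1}=(q+1)\int_0^1z^q\Pr[T\ge z]\,dz$. Hence some $a_n\in(0,1]$ satisfies
\[
a_n^q\Pr[T\ge a_n]\ge b^{\theta n}(1-b^2)^{n/2}e^{-o(n)} .
\]
Since probabilities are at most $1$, the $a_n$ are bounded away from $0$. Pass to a subsequence with $a_n\to a>0$. Then $\Pr[T\ge a_n]\ge e^{-n\Delta_b(a)/2-o(n)}$, which forces $\Delta_b(a)\ge0$. Finally, choose the value $\vx_n$ of $X'$ that maximizes the conditional probability of $T\ge a_n$.
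\end{proof}

\subsection{The recursion}
\begin{proposition}\label{prop:rec}
Let $m\ge2$, $b\in(0,\frac12]$ and $\eta>\Delta_b(1)$. Then
\begin{equation}\label{eq:rec}
\Psi_m(\eta)\le\sup_{a\text{ admissible}}\ \max_{0\le w\le1}
\Big\{2w(1-w)e^\eta(1-a)+(1-w)^2e^{-\delta}\,\Psi_{m-1}(\eta-\Delta)\Big\}.
\end{equation}
The same holds for $\overline\Psi$, with $w=1/m$ in place of the maximum over $w$.
\end{proposition}
\begin{proof}
Take an $\eta$-family and pass to a subsequence along which $\rad_m^2(\cC_n)$ converges to its $\limsup$. Lift it to the sphere and apply Lemma~\ref{lem:corr}. Let $\cC_n'$ be the set of codewords other than $\vx_n$ in the resulting cap. It has at least $e^{n(\eta-\Delta)/2-o(n)}$ points, and $\eta-\Delta>0$. In particular $a_n<1$ for large $n$.

By \eqref{eq:cap}, $\cC_n'$ lies in a ball of squared radius $1-a_n^2$. After rescaling it is an $(\eta-\Delta)$-family. So it contains an $(m-1)$-list $\cL'$ with
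\[
\rad^2(\cL')\le(1-a^2)e^{\Delta-\eta}\Psi_{m-1}(\eta-\Delta)+o(1)=e^{-\eta-\delta}\Psi_{m-1}(\eta-\Delta)+o(1).
\]
Each point of $\cL'$ is at squared distance at most $2(1-a_n)$ from $\vx_n$. Any probability vector $\lambda$ on $\cL'\cup\{\vx_n\}$ puts some weight $w$ on $\vx_n$ and weights $(1-w)\lambda'$ on $\cL'$. By \eqref{eq:V},
\[
V_\lambda(\cL'\cup\{\vx_n\})\le2w(1-w)(1-a_n)+(1-w)^2V_{\lambda'}(\cL').
\]
Maximizing over $\lambda$ and multiplying by $e^\eta$ proves \eqref{eq:rec}. For $\overline\Psi$, run the same argument with the average radius and uniform $\lambda$.
\end{proof}

\subsection{Solving the recursion for the average radius}
For $m\ge2$ define $h_m$ by
\[
\overline\Psi_m(\eta)=\frac{m-1}m\Big(1-\frac{h_m(\eta)}m\Big).
\]
By Lemma~\ref{lem:eb}, $h_m$ is nonnegative and nondecreasing.

Let $m\ge3$ and $\eta\le1$. Insert this definition in Proposition~\ref{prop:rec}, bound $e^{-\delta}$ by $1$, and multiply by $m^2/(m-1)$. Since $e^\eta(1-a)\le1+\eta+\eta^2-a$, we obtain
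\begin{equation}\label{eq:rec-h}
h_m(\eta)\ge\inf_{a\text{ admissible}}\Big\{2(a-\eta-\eta^2)+\frac{m-2}{m-1}\,h_{m-1}(\eta-\Delta)\Big\}
\end{equation}
for every $b\in(0,\frac12]$ with $\Delta_b(1)<\eta$.

\begin{proposition}\label{prop:avg}
There is an absolute constant $K_1\ge0$ such that $h_m(\eta)\ge\frac12\ln(m\eta)-K_1$ for all $m\ge2$ and $0<\eta\le1$.
\end{proposition}
\begin{proof}
We will choose a large constant $s_0\ge16$ and a small constant $\eta_0\le\frac1{16}$. All implied constants in this proof are absolute; in particular they do not depend on $s_0$ or $\eta_0$. Put $K_0=1+\frac12\ln s_0$ and
\[
H(m,\eta)=\tfrac12\ln(m\eta)+(m\eta)^{-1/2}-\eta^{1/2}-K_0 .
\]
We prove by induction on $m$ that
\begin{equation}\label{eq:claim}
h_m(\eta)\ge H(m,\eta)\qquad\text{whenever }\eta\le\eta_0\text{ and }s:=m\eta\ge1 .
\end{equation}
If $s\le s_0$, then $H\le0$ and there is nothing to prove. This covers $m=2$.

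Suppose $s>s_0$, and let $\sigma=s^{-1/2}+\eta^{1/2}\le\frac12$. Then $\partial_\eta H=(1-\sigma)/(2\eta)$. We choose
\[
b=\frac1{\partial_\eta H(m,\eta)}=\frac{2\eta}{1-\sigma}\in[2\eta(1+\sigma),\,4\eta].
\]
By \eqref{eq:calc}, $\Delta_b(1)=O(\eta^2\ln\frac1\eta)$. This is at most $\eta/2$ if $\eta_0$ is small.

Fix an admissible $a$ and write $H'=H(m-1,\eta-\Delta)$. Since $(m-1)(\eta-\Delta)\ge s/4\ge1$, the induction hypothesis gives $h_{m-1}(\eta-\Delta)\ge H'$. On $[m-1,m]\times[\eta/2,\eta]$ we have $\partial_mH=O(1/m)$ and $\partial_\eta^2H=O(\eta^{-2})$. Taylor's formula gives
\[
H'\ge H(m,\eta)-\frac\Delta b-O\Big(\frac1m+\eta^2\ln^2\frac1\eta\Big).
\]
By \eqref{eq:calc}, $\Delta/b\le2a-b+O(\eta^2)$. Also $H'\le\frac12\ln s$, so $\frac{m-2}{m-1}H'\ge H'-O(\frac{\ln s}m)$. When these estimates are substituted in \eqref{eq:rec-h}, the terms $2a$ cancel. Using $1/m=\eta/s$, we are left with
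\begin{align*}
h_m(\eta)-H(m,\eta)&\ge b-2\eta-O\Big(\frac{\ln s}m+\eta^2\ln^2\frac1\eta\Big)\\
&\ge\eta\Big[2s^{-1/2}+2\eta^{1/2}-O\Big(\frac{\ln s}s+\eta\ln^2\frac1\eta\Big)\Big].
\end{align*}
The bracket is positive if $s_0$ is large and $\eta_0$ is small. This proves \eqref{eq:claim}.

It follows that $h_m(\eta)\ge\frac12\ln(m\eta)-K_0-1$ for all $\eta\le\eta_0$; the case $m\eta<1$ holds because $h_m\ge0$. Monotonicity of $h_m$ extends this to $\eta\le1$, with $K_1=K_0+1+\frac12\ln\frac1{\eta_0}$.
\end{proof}

\subsection{Solving the recursion for the Chebyshev radius}
Let $\epsilon_m(\eta)=-\ln\Psi_m(\eta)$. By Lemma~\ref{lem:eb} it is nondecreasing and at least $1/m$. Also $\epsilon_1=\infty$. We first carry out the maximization over $w$.

\begin{lemma}\label{lem:w}
Let $\epsilon'$ be a real number with $\epsilon'\le\delta+\epsilon_{m-1}(\eta-\Delta)$. Then the maximum over $w$ in \eqref{eq:rec} is at most $\exp\big(-\epsilon'+(\epsilon'+\eta-a)_+^2\big)$.
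\end{lemma}
\begin{proof}
Put $z=(\epsilon'+\eta-a)_+$. Since $1-a\le e^{-a}$, the expression in braces is at most $e^{-\epsilon'}$ times
\[
2w(1-w)e^z+(1-w)^2\le1+\frac{(e^z-1)^2}{2e^z-1}\le1+\frac{(e^z-1)^2}{e^z}=2\cosh z-1\le\cosh^2z\le e^{z^2}.\qedhere
\]
\end{proof}

Define a function $g$ on $(0,\infty)$ parametrically by
\[
s=\phi\tan\phi-\phi^2,\qquad g(s)=\phi\cot\phi+\phi^2,\qquad 0<\phi<\tfrac\pi2 .
\]
Here $ds/d\phi=\tan\phi-\phi+\phi\tan^2\phi>0$, so $g$ is well defined and smooth. Direct computation gives
\begin{equation}\label{eq:g}
g'(s)=\cot^2\phi,\qquad g(s)-sg'(s)=\frac{\phi^2}{\sin^2\phi},\qquad s+g(s)=\frac\phi{\sin\phi\cos\phi}.
\end{equation}
In particular, $g$ increases from $1$ to $\pi^2/4$.

\begin{proposition}\label{prop:cheb}
For all $\gamma\in(0,1)$ and $S>0$ there is $m_0>0$ with the following property. Put $M_m=(1+\gamma)m+m_0$. Then $\epsilon_m(\eta)\ge g(M_m\eta)/M_m$ for all $m\ge1$ and $0<\eta\le S/M_m$.
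\end{proposition}
\begin{proof}
We induct on $m$; the case $m=1$ is trivial. Write $M=M_m$, $s=M\eta$ and $E=E(M,\eta)=g(M\eta)/M$. Fix $s_1>0$ with $g(s_1)\le1+\gamma$. If $s\le s_1$, then $E\le1/m\le\epsilon_m(\eta)$.

So assume $s\in[s_1,S]$, with parameter $\phi$. Implied constants now depend only on $\gamma$ and $S$. We take $m_0$, and hence $M$, large in terms of these. Using \eqref{eq:g}, set
\[
\tau=E+\eta=\frac\phi{M\sin\phi\cos\phi},\qquad b=\tau\sin^2\phi .
\]
Both are $\Theta(1/M)$. By \eqref{eq:calc}, $\Delta_b(1)=O(M^{-2}\ln M)<\eta/2$, so Proposition~\ref{prop:rec} applies.

Fix an admissible $a$. Since $0<\eta-\Delta\le S/M_{m-1}$, the induction hypothesis gives
\[
\epsilon_{m-1}(\eta-\Delta)\ge E(M-1-\gamma,\eta-\Delta).
\]
By \eqref{eq:g}, $\partial_\eta E=\cot^2\phi$ and $\partial_ME=-\tau^2\cos^2\phi$. On the segment from $(M,\eta)$ to $(M-1-\gamma,\eta-\Delta)$, the second derivatives $\partial_M^2E$, $\partial_M\partial_\eta E$ and $\partial_\eta^2E$ are $O(M^{-3})$, $O(M^{-1})$ and $O(M)$, respectively. Taylor's formula and \eqref{eq:calc} give
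\[
\delta+\epsilon_{m-1}(\eta-\Delta)\ge E+(1+\gamma)\tau^2\cos^2\phi+(a-b)^2-(2ab-b^2)\cot^2\phi-O(M^{-3}\ln^2M).
\]
Our choice of $b$ yields the identity
\[
(a-b)^2-(2ab-b^2)\cot^2\phi=(a-\tau)^2-\tau^2\cos^2\phi .
\]
Moreover $\tau\cos\phi=\phi/(M\sin\phi)\ge1/M$. For large $M$ it follows that
\[
\delta+\epsilon_{m-1}(\eta-\Delta)\ge\epsilon':=E+(\tau-a)_+^2+\frac\gamma{2M^2}.
\]
Now $\epsilon'+\eta-a=\tau-a+O(M^{-2})$, and $(\tau-a)_+=O(1/M)$. Therefore
\[
(\epsilon'+\eta-a)_+^2\le(\tau-a)_+^2+O(M^{-3}).
\]
By Lemma~\ref{lem:w}, the maximum over $w$ in \eqref{eq:rec} is at most $\exp(-E-\frac\gamma{2M^2}+O(M^{-3}))\le e^{-E}$. This holds for every admissible $a$, so $\epsilon_m(\eta)\ge E$.
\end{proof}

\subsection{Putting things together}
\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Write $\oC=\oC_{L-1}(P,N)$ and take $K=2K_1+\ln4$. By \eqref{eq:tocap} and the definition of $h_L$,
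\begin{equation}\label{eq:final}
\eta\le2U_L-h_L(\eta)/L\qquad\text{for all }0<\eta<2\oC .
\end{equation}
In particular $\oC\le U_L$, which suffices if $t\le2$. We are also done if $\oC\le U_L-\frac{\ln t}{4L}$.

In the remaining case, note that $2U_L=\ln\frac{L-1}{L-t}\ge\frac{t-1}L$. Hence
\[
2\oC>\frac{t-1-\frac12\ln t}L\ge\frac{t-1}{2L}\ge\frac t{4L}.
\]
For $\frac t{4L}\le\eta<2\oC$, Proposition~\ref{prop:avg} gives $h_L(\eta)\ge h_L(\frac t{4L})\ge\frac12\ln\frac t4-K_1$. Let $\eta\uparrow2\oC$ in \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cheb}]
(i) Fix $\gamma$ and $S$. For large $L$ we have $2C_{L-1}\ge2R_L>S/M_L$. By \eqref{eq:tocap}, monotonicity of $\epsilon_L$ and Proposition~\ref{prop:cheb},
\[
2C_{L-1}(P,N)\le\ln\frac PN-\frac{g(S)}{M_L}.
\]
So the $\liminf$ is at least $g(S)/(2(1+\gamma))$. Let $S\to\infty$ and $\gamma\to0$.

(ii) Suppose that $2L\,C_{L-1}>S>0$ for infinitely many $L$. For these $L$, apply \eqref{eq:tocap} and Proposition~\ref{prop:cheb} with $\eta=S/M_L$. This gives $(S+g(S))/M_L\le-\ln(1-t/L)$. Letting $L\to\infty$ and then $\gamma\to0$ yields $S+g(S)\le t$. The function $s+g(s)$ is increasing. By \eqref{eq:g} it equals $t$ at $s=\phi\tan\phi-\phi^2$. Hence $S\le\phi\tan\phi-\phi^2$.
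\end{proof}

\subsection{Connections to \cite{BL11}}
Blinovsky and Litsyn iterate the linear programming bound of Ben-Haim and Litsyn \cite{BHL08} on the distance distribution. As reported in \cite{ZVee}, their bound has no explicit form and was checked numerically at low rates. We iterate the more elementary Lemma~\ref{lem:corr} instead. It comes with the explicit estimates \eqref{eq:calc}, and these let us solve the recursion for large $L$. We have not compared the two bounds for small $L$, and we claim no improvement there.

\subsection{Unbounded packings}
\begin{theorem}\label{thm:unbdd}
Let $N>0$. The first bound in \eqref{eq:main-unbdd} holds for every $L\ge2$, and the second holds as $L\to\infty$.
\end{theorem}
\begin{proof}
Let $\cC\subset\bR^n$ be an unbounded packing and let $P>0$. The average of $|\cC\cap\cB^n(\vy,\sqrt{nP})|$ over $\vy\in\cB^n(r+\sqrt{nP})$ is at least
\[
|\cC\cap\cB^n(r)|\cdot\frac{\mathrm{vol}\,\cB^n(\sqrt{nP})}{\mathrm{vol}\,\cB^n(r+\sqrt{nP})}.
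\]
Let $r\to\infty$ along a sequence that attains the rate of $\cC$, and use $\mathrm{vol}\,\cB^n(\sqrt{nP})=(2\pi eP)^{n/2}e^{o(n)}$. This gives
\[
C_{L-1}(N)\le C_{L-1}(P,N)-\tfrac12\ln(2\pi eP),
\]
and likewise with overlines. Apply Theorem~\ref{thm:avg} with $P\to\infty$, and Theorem~\ref{thm:cheb}(i) with $P=2N$.
\end{proof}

\section{A lower bound via linear hypergraphs}\label{sec:lb}
\begin{theorem}\label{thm:lb}
Let $L\ge3$ and $0<N<\frac{L-1}LP$. There is $c=c(L,N/P)>0$ such that, for all large $n$, there is an average-radius $(P,N,L-1)$-multiple packing with at least $c\,n^{\frac3{2(L-1)}}e^{nR_L}$ points.
\end{theorem}

The analogous bound for $L=2$ is due to Jenssen, Joos and Perkins \cite{JJP18}.

\begin{proof}
We work on $\cS^{n-1}$ and dilate by $\sqrt{nP}$ at the end. Define $\rho\in(0,1)$ by $1-\rho=\frac{LN}{(L-1)P}$. Call an $L$-list \emph{bad} if the mean off-diagonal entry of its Gram matrix is at least $\rho$. By \eqref{eq:V}, this is equivalent to $\arad^2\le N/P$. We need a large set with no bad list.

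For $2\le j\le L$, let $G_j$ be the $j\times j$ matrix with diagonal entries $1$ and all other entries $\rho$. Write $\det G_j=e^{-2(j-1)r_j}$, so that
\[
r_j=-\frac12\ln(1-\rho)-\frac{\ln(1+(j-1)\rho)}{2(j-1)} .
\]
The $r_j$ are strictly increasing in $j$, by concavity of the logarithm. Since $1+(L-1)\rho=t$, we have $r_L=R_L$.

\emph{Step 1: one list.} Let $G=G_L+Y$ be the Gram matrix of $L$ independent uniform unit vectors. The matrix $Y$ has zero diagonal, and the list is bad exactly when $y:=\sum_{i\ne j}Y_{ij}\ge0$. The off-diagonal entries of $G_L^{-1}$ all equal $-\mu$ for some $\mu>0$. Every matrix $G'$ on the segment from $G_L$ to $G$ has eigenvalues at most $L$. So the second derivative of $\ln\det$ along this segment is $-\mathrm{tr}\,(G'^{-1}Y)^2\le-\|Y\|_F^2/L^2$. Consequently
\begin{equation}\label{eq:det}
\ln\det G\le-2(L-1)R_L-\mu y-\frac{\|Y\|_F^2}{2L^2}.
\end{equation}
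Put $k=\binom L2$. Integrate the density in Fact~\ref{fact:gram} over $y\ge0$, using \eqref{eq:det}. The normalizing constant is $O(n^{k/2})$. The direction of $y$ contributes $O(n^{-1})$, and each of the $k-1$ orthogonal directions contributes $O(n^{-1/2})$. So, for some constant $A_1$, a list is bad with probability at most
\[
p:=A_1n^{-1/2}e^{-n(L-1)R_L}.
\]
Fix a small $\xi>0$, and call a list \emph{typical} if $\|Y\|_F\le\xi$. By \eqref{eq:det}, for large $n$ a list is bad and not typical with probability at most $\exp(-n(L-1)R_L-n\xi^2/(5L^2))$.

\emph{Step 2: two overlapping lists.} Condition on $j$ of the vectors, where $2\le j\le L-1$. By rotation invariance, the conditional law of $G$ depends only on their Gram matrix. Its density is the ratio of the densities in Fact~\ref{fact:gram} for $L$ and for $j$ vectors. The function $\ln\det$ is Lipschitz near $G_L$ and near $G_j$. So there is a constant $A_2$, independent of small $\xi$, such that the conditional probability of a typical list is at most
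\[
n^{O(1)}\exp\big(-n(L-1)R_L+n(j-1)r_j+A_2\xi n\big).
\]
Two lists sharing exactly $j$ vectors are conditionally independent given those vectors. The probability that both are bad and typical is therefore at most $p$ times this quantity.

\emph{Step 3: cleaning.} Let $\beta=R_L-r_{L-1}>0$. Choose $\xi$ with $A_2\xi<\beta/2$. Then choose $\gamma>0$ with $2L\gamma<\beta/2$ and $L\gamma<\xi^2/(5L^2)$. Sample $Q=\lceil e^{n(R_L+\gamma)}\rceil$ independent uniform unit vectors; they are almost surely distinct.

The expected number of bad lists is at most $Q^Lp$. The expected number of bad lists that are not typical is $o(Q)$. The expected number of pairs of typical bad lists sharing at least two points is at most
\[
Q\,n^{O(1)}\sum_{j=2}^{L-1}\exp\Big(n\big[(2L-j-1)\gamma-(j-1)(R_L-r_j)+A_2\xi\big]\Big)=o(Q).
\]
By Markov's inequality, some outcome has at most $3Q^Lp$ bad lists, and only $o(Q)$ atypical bad lists and overlapping pairs. Delete a point from each atypical bad list and from each such pair. Delete also every point that lies in more than $12LQ^{L-1}p$ bad lists; there are at most $Q/4$ of these. At least $Q/2$ points remain.

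The surviving bad lists form an $L$-uniform hypergraph in which two edges share at most one vertex. Its degrees are at most $d^{L-1}$, where $d=Q(12Lp)^{1/(L-1)}=e^{\gamma n+o(n)}$. By Theorem~\ref{thm:dlr} it has an independent set of size
\[
\Omega\Big(\frac Qd(\ln d)^{\frac1{L-1}}\Big)=\Omega\Big((n/p)^{\frac1{L-1}}\Big)=\Omega\Big(n^{\frac3{2(L-1)}}e^{nR_L}\Big).
\]
This set contains no bad list.
\end{proof}

With the same estimate $p$, plain expurgation gives a set of size of order $p^{-1/(L-1)}$. The gain is thus a factor of order $n^{1/(L-1)}$.

\section{Open questions}\label{sec:open}
The natural conjecture is that $C_{\rm LD}-C_{L-1}$ and $C_{\rm LD}-\oC_{L-1}$ are both $(1+o(1))\frac{\ln L}{2L}$. The bound of \cite{ZVee} would then be optimal to second order. For the average radius we have proved this up to a factor $2$.

For the Chebyshev radius even the order of the gap is unknown. The lists that we find owe their small average radius to a few early points lying unusually close to the centre. Such points do little to shrink the smallest enclosing ball. If the gap for ordinary packings were $o(\frac{\ln L}L)$, Theorem~\ref{thm:avg} would give $C_{L-1}>\oC_{L-1}$ for large $L$. Whether these two capacities ever differ is a question raised in \cite{ZVmisc}.

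Finally, we know of no parameters for which the exponent $R_L$ can be exceeded. For $L=2$ this is a classical open problem on spherical codes.

\appendices
\section{Collection of useful results}

\begin{fact}[Measure of a cap]\label{fact:cap}
If $Z$ is uniform on $\cS^{n-1}$ and $a\in(0,1)$ is fixed, then $\Pr[Z_1\ge a]=(1-a^2)^{n/2}e^{o(n)}$. This follows because $Z_1$ has density $\Theta(\sqrt n)\,(1-z^2)^{(n-3)/2}$ on $[-1,1]$.
\end{fact}

\begin{fact}[{Gram density \cite[Section 5.1]{Mui82}}]\label{fact:gram}
Let $n>j\ge2$, and let $G$ be the Gram matrix of $j$ independent uniform vectors on $\cS^{n-1}$. Its entries above the diagonal have joint density $c_{n,j}(\det G)^{(n-j-1)/2}$ on the set where $G$ is positive definite. For fixed $j$,
\[
c_{n,j}=\pi^{-j(j-1)/4}\prod_{i=1}^{j-1}\frac{\Gamma(n/2)}{\Gamma((n-i)/2)}=\Theta\big(n^{j(j-1)/4}\big).
\]
\end{fact}

\begin{theorem}[Duke, Lefmann and R\"odl \cite{DLR95}, extending \cite{AKPSS}]\label{thm:dlr}
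For every $L\ge3$ there are $c_L,d_L>0$ with the following property. Let $d\ge d_L$. Consider an $L$-uniform hypergraph on $Q$ vertices in which any two edges share at most one vertex and every degree is at most $d^{L-1}$. Then there is a set of at least $c_L\frac Qd(\ln d)^{1/(L-1)}$ vertices that contains no edge.
\end{theorem}

\end{document}
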